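\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand\integers{{\mathbb Z}}
\newcommand\GLn{GL_n({\mathbb C})}
\newcommand\Zdec{\integers^n_{\mathrm{dec}}}
\newcommand\HIVE{\mathtt{HIVE}}
\newcommand\sgn{\operatorname{sgn}}

\begin{document}
\pagestyle{plain}

\title{A short proof of the hive Littlewood-Richardson rule \\
  using the reflection principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We deduce directly from the Weyl character formula that hives count tensor
  product multiplicities for $\GLn$. That formula gives each multiplicity as
  a signed count of {\em prehives}, which are required to obey only one of
  the three families of rhombus inequalities. A single involution, which
  applies an affine-linear reflection to the labels along one ray, cancels
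  every prehive that is not a hive.

  The proof needs no tableaux, Bender-Knuth moves, Pieri rule, or
  octahedron recurrence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\Zdec$ for the set of integer vectors
$\lambda=(\lambda_1\geq\dots\geq\lambda_n)$, and $V_\lambda$ for the
irreducible algebraic representation of $\GLn$ with highest weight
$\lambda$. The Littlewood-Richardson coefficients are the multiplicities in
$$ V_\lambda\otimes V_\mu \;\cong\; \bigoplus_{\nu\in\Zdec}
   V_\nu^{\,\oplus c_{\lambda\mu}^\nu}. $$
They count the {\em hives} of Knutson and Tao \cite{KT}, which are
triangular arrays of integers subject to three families of linear
inequalities.

Knutson, Tao and Woodward \cite{KTW} prove this by using hives to define a
product, checking the Pieri rule for it, and showing with the octahedron
recurrence that it is associative. The shortest earlier route that we know
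of is to prove a tableau rule by cancellation, as Stembridge does in
\cite{Stem} (see also \cite{BZ,G,RS}), and then to convert the surviving
tableaux to hives (see the appendix to \cite{B}, or \cite{PV}). Stembridge's
cancellation is built on an auxiliary involution, that of Bender and Knuth
\cite{BK}, because it has to keep the tableaux semistandard. In the language
of hives, it has to preserve two of the three families of inequalities.

In this paper we preserve only one family, and impose the other two
together, one row at a time from the bottom up. The move this calls for is
just
$$ e \;\longmapsto\; a+c-e-1, $$
where $a$ and $c$ are the labels on either side of $e$. The whole argument
takes place on the hive triangle and applies to all weights in $\Zdec$. The
only result it quotes is the Weyl character formula. It occupies sections
\ref{sec:signed} and \ref{sec:cancel}; section \ref{sec:paths} compares it
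with its predecessors.

\subsection{Acknowledgements.}
The plan of reaching a lattice-point rule by cancelling terms in an
alternating formula is due to Berenstein and Zelevinsky \cite{BZ}.
Proposition \ref{prop:signed} is Steinberg's formula \cite{Stei}, rewritten
by a standard change of coordinates (compare \cite{PV}). The reflection in
lemma \ref{lem:flip} is the tail swap of Lindstr\"om \cite{L} and
Gessel-Viennot \cite{GV}, and van Leeuwen \cite{vL} uses such swaps for the
first of two cancellations in a closely related double alternating sum. What
is new here, as far as we know, is the rule in proposition \ref{prop:cancel}
for choosing where to reflect, which lets tail swaps do the entire job.

\section{Hives}

A {\bf labeling} is an array of integers $h_{ij}$, $0\leq i\leq j\leq n$,
with $h_{00}=0$. We draw it as in figure \ref{fig:triangle}, with the point
$(i,j)$ in {\bf row} $j-i$, so that row $0$ is at the bottom. (Our $(i,j)$
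is the point $[n-j,j-i,i]$ of \cite{KTW}.) The {\bf Northwest},
{\bf Northeast} and {\bf South differences} of $h$ are the vectors in
$\integers^n$ whose $k$th entries are, respectively,
$$ h_{0k}-h_{0,k-1},\qquad h_{kn}-h_{k-1,n},\qquad h_{kk}-h_{k-1,k-1}. $$

\begin{figure}[htbp]
$$
\setlength{\arraycolsep}{1.5pt}
\begin{array}{ccccccc}
 &&&h_{03}&&&\\
 &&h_{02}&&h_{13}&&\\
 &h_{01}&&h_{12}&&h_{23}&\\
 h_{00}&&h_{11}&&h_{22}&&h_{33}
\end{array}
\qquad
U\colon \begin{array}{ccc} &-&\\ +&&+\\ &-& \end{array}
\quad\
E\colon \begin{array}{cccc} &\oplus&&-\\ -&&+& \end{array}
\quad\
W\colon \begin{array}{cccc} -&&\oplus&\\ &+&&- \end{array}
$$
\caption{A labeling for $n=3$, and the three kinds of unit rhombus. The
  pivots are circled.}
\label{fig:triangle}
\end{figure}

A {\bf hive} is a labeling in which, for every unit rhombus, the two obtuse
corners add up to at least as much as the two acute corners. Written out,
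the conditions are
\begin{align*}
 U_{ij}:&& h_{ij}+h_{i-1,j-1} &\geq h_{i-1,j}+h_{i,j-1}
     && (0<i<j\leq n),\\
 E_{ij}:&& h_{ij}+h_{i+1,j} &\geq h_{i,j-1}+h_{i+1,j+1}
     && (0\leq i<j<n),\\
 W_{ij}:&& h_{ij}+h_{i,j-1} &\geq h_{i+1,j}+h_{i-1,j-1}
     && (0<i<j\leq n).
\end{align*}
Call the $U_{ij}$ {\bf upright} and the others {\bf slanted}. We say that
$E_{ij}$ and $W_{ij}$ have {\bf pivot} $(i,j)$, and that they belong to the
row of their pivot. Each involves the pivot, the two points just below it,
and its neighbor to the East or West. The left-right mirror
$(i,j)\mapsto(n-j,n-i)$ preserves the upright family and exchanges the two
slanted families.

Let $\HIVE_{\lambda\mu}^\nu$ be the set of hives whose Northwest, Northeast
and South differences are $\lambda$, $\mu$ and $\nu$. We will prove the
following, which is theorem 1 of \cite{KTW}.

\begin{Theorem}\label{thm:main}
  For all $\lambda,\mu,\nu\in\Zdec$, the multiplicity $c_{\lambda\mu}^\nu$
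  of $V_\nu$ in $V_\lambda\otimes V_\mu$ equals $\#\HIVE_{\lambda\mu}^\nu$.
\end{Theorem}

It will be convenient to write $\alpha_{ij}=h_{ij}-h_{i,j-1}$ for $i<j$.
Then the Northwest differences are $(\alpha_{01},\dots,\alpha_{0n})$, and
the first two families become
$$ U_{ij}:\ \ \alpha_{ij}\geq\alpha_{i-1,j},
   \qquad\qquad
   E_{ij}:\ \ \alpha_{ij}\geq\alpha_{i+1,j+1}. $$

\section{Prehives compute the multiplicity, with signs}\label{sec:signed}

Let $\rho=(n-1,\dots,1,0)$, and for $v\in S_n$ put
$v\cdot\lambda=v(\lambda+\rho)-\rho$. The Weyl character formula
\cite[\S24.1]{FH} says that the character of $V_\lambda$ is $N_\lambda/D$,
where
$$ N_\lambda=\sum_{v\in S_n}\sgn(v)\,x^{v\cdot\lambda},
   \qquad D=\prod_{1\leq i<j\leq n}(1-x_j/x_i). $$

Fix $\lambda,\mu,\nu\in\Zdec$ from now on. A {\bf prehive} is a labeling
that satisfies the upright inequalities and has Northwest, Northeast and
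South differences $v\cdot\lambda$, $w\cdot\mu$ and $\nu$, for some
$v,w\in S_n$. As $\lambda+\rho$ and $\mu+\rho$ are strictly decreasing, the
prehive determines $v$ and $w$. Its {\bf sign} is $\sgn(vw)$.

\begin{Proposition}\label{prop:signed}
  There are finitely many prehives, and their signs add up to
  $c_{\lambda\mu}^\nu$.
\end{Proposition}

\begin{proof}
  Taking the character of $V_\lambda\otimes V_\mu$ and multiplying by $D$
  gives $\sum_\sigma c_{\lambda\mu}^\sigma N_\sigma=N_\lambda N_\mu/D$.
  For $\sigma\in\Zdec$, the equation $v\cdot\sigma=\nu$ forces $v=1$ and
  $\sigma=\nu$, so the coefficient of $x^\nu$ on the left is
  $c_{\lambda\mu}^\nu$. On the right, expand each factor of $1/D$ as a
  geometric series in $x_j/x_i$. We find that $c_{\lambda\mu}^\nu$ is the
  sum of $\sgn(vw)$ over all $v,w\in S_n$ and all arrays of nonnegative
  integers $(a_{ij})_{1\leq i<j\leq n}$ such that
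  \begin{equation}\label{eq:south}
    \nu_k=\Big((v\cdot\lambda)_k+\sum_{i<k}a_{ik}\Big)
         +\Big((w\cdot\mu)_k-\sum_{j>k}a_{kj}\Big)
    \qquad\text{for all $k$.}
  \end{equation}
  The sum is finite because, given $v$ and $w$, these equations determine
  $\sum (j-i)a_{ij}$.

  Now label the two upper sides of the triangle so that their differences
  are $v\cdot\lambda$ and $w\cdot\mu$. Filling in the other labels from the
  top down is equivalent to choosing the integers
  $$ a_{ij}=h_{ij}+h_{i-1,j-1}-h_{i-1,j}-h_{i,j-1}, $$
  and $U_{ij}$ says that $a_{ij}\geq0$. The two parentheses in
  \eqref{eq:south} telescope to $h_{k-1,k}-h_{k-1,k-1}$ and
  $h_{kk}-h_{k-1,k}$, so \eqref{eq:south} says that the South differences
  are $\nu$. The terms of our sum therefore correspond to the prehives.
\end{proof}

\section{The prehives that are not hives cancel in pairs}\label{sec:cancel}

Given a slanted rhombus, extend its short diagonal upward from the pivot to
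the boundary. The {\bf flip} at that rhombus changes the labels on this ray
by the rule
\begin{align*}
 \text{at $E_{ij}$:}&& h'_{kj}&=h_{k,j-1}+h_{k,j+1}-h_{kj}-1
     &&(0\leq k\leq i),\\
 \text{at $W_{ij}$:}&& h'_{ik}&=h_{i-1,k}+h_{i+1,k}-h_{ik}-1
     &&(j\leq k\leq n),
\end{align*}
and keeps all other labels. Each flip is its own inverse. Apart from the
pivot, it affects only points in rows above the pivot.

\begin{Lemma}\label{lem:flip}
  Suppose that a prehive $h$ violates a slanted inequality $I$, and satisfies
  all slanted inequalities of lower rows. Then its flip $h'$ at $I$ is a
  prehive of the opposite sign, which also violates $I$.
\end{Lemma}

\begin{proof}
  Let $I=E_{ij}$. The only $\alpha$'s that change are
  $$ \alpha'_{kj}=\alpha_{k,j+1}-1,\qquad \alpha'_{k,j+1}=\alpha_{kj}+1
     \qquad(0\leq k\leq i). $$
  In particular, two adjacent Northwest differences $(p,q)$ become
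  $(q-1,p+1)$. This transposes two entries of $v(\lambda+\rho)$. The other
  two sides are untouched, so the sign is reversed.

  For $0<k\leq i$ the flip merely exchanges $U_{kj}$ with $U_{k,j+1}$. That
  leaves two upright inequalities to check, $U_{i+1,j+1}$ and $U_{i+1,j}$.
  Since $h$ violates $E_{ij}$ and satisfies $U_{i+1,j+1}$,
  $$ \alpha'_{i,j+1}=\alpha_{ij}+1\leq\alpha_{i+1,j+1}
     \qquad\text{and}\qquad
     \alpha'_{ij}=\alpha_{i,j+1}-1<\alpha_{i+1,j+1}. $$
  So $h'$ satisfies $U_{i+1,j+1}$ and violates $E_{ij}$. The inequality
  $U_{i+1,j}$ is present only if $i+1<j$, and then it holds because
  $$ \alpha'_{ij}<\alpha_{i+1,j+1}\leq\alpha_{i+2,j+1}\leq\alpha_{i+1,j}, $$
  by $U_{i+2,j+1}$ and the inequality $E_{i+1,j}$ from the row below.

  The case $I=W_{ij}$ is the mirror image. There it is two adjacent Northeast
  differences $(p,q)$ that become $(q-1,p+1)$.
\end{proof}

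We must now choose a violation in such a way that the same one is chosen
after the flip.

\begin{Proposition}\label{prop:cancel}
  There is a sign-reversing involution on the set of prehives that are not
  hives.
\end{Proposition}

\begin{proof}
  Let $h$ be such a prehive, and let $t\geq1$ be the lowest row in which a
  slanted inequality fails. Row $t-1$ is concave, meaning that
  $2h_{ij}\geq h_{i-1,j-1}+h_{i+1,j+1}$ at each of its interior points. For
  $t=1$ this is because $\nu\in\Zdec$, and for $t>1$ it is the sum of
  $E_{ij}$ and $W_{ij}$.

  It follows that each slanted inequality of row $t$ has the form
  $$ \alpha_P\;\geq\;\alpha_Q-d, $$
  where $P$ is its pivot, $Q$ is a neighbor of $P$ in row $t$, and $d\geq0$
  depends only on row $t-1$. Indeed, $E_{ij}$ has $Q=(i+1,j+1)$ and $d=0$,
  while $W_{ij}$ has $Q=(i-1,j-1)$ and $d=2h_{i,j-1}-h_{i-1,j-2}-h_{i+1,j}$.
  Call $\alpha_Q-d$ the {\bf floor} of the inequality. Our rule is:
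  \begin{quote}
    {\em among the violated slanted inequalities of row $t$, flip at the one
    with the highest floor, taking the leftmost rhombus in case of a tie.}
  \end{quote}

  Say that this selects $I$, with pivot $P$ and floor $m$. By lemma
  \ref{lem:flip} the result $h'$ is a prehive of the opposite sign that
  violates $I$. It agrees with $h$ below row $t$, so it has the same $t$ and
  the same numbers $d$. Among the $\alpha$'s of row $t$ only $\alpha_P$ can
  have changed, and $\alpha_P<m$ in both $h$ and $h'$. Hence, among the
  slanted inequalities of row $t$,
  \begin{itemize}
  \item those not involving $\alpha_P$ are unaffected;
  \item those with $\alpha_P$ on the right have floor less than $m$ in both
    $h$ and $h'$, since $d\geq0$;
  \item those with $\alpha_P$ on the left keep their floor, and if that
    floor is at least $m$ they are violated in both.
  \end{itemize}
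  So the violated inequalities with floor at least $m$ are the same for $h'$
  as for $h$, and they have the same floors. The rule therefore selects $I$
  again, and sends $h'$ back to $h$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
  By propositions \ref{prop:signed} and \ref{prop:cancel},
  $c_{\lambda\mu}^\nu$ is the sum of the signs of those prehives that are
  hives. In a hive, $E_{0j}$ and $U_{1,j+1}$ give
  $\alpha_{0j}\geq\alpha_{1,j+1}\geq\alpha_{0,j+1}$. So the Northwest side is
  concave, and by mirror symmetry so is the Northeast side. That is,
  $v\cdot\lambda$ and $w\cdot\mu$ are weakly decreasing, which forces
  $v=w=1$. The remaining prehives are thus exactly the elements of
  $\HIVE_{\lambda\mu}^\nu$, each with sign $+1$.
\end{proof}

As an example, take $\lambda=\mu=(2,1,0)$ and $\nu=(2,2,2)$. There are nine
prehives, all with bottom row $0,2,4,6$ and top label $3$, so we show only
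their two middle rows.
\newcommand\rows[5]{\begin{array}{c}#1\quad#2\\#3\quad#4\quad#5\end{array}}%
Eight of them cancel, in the pairs below.
$$
\begin{array}{c|c|c|c|c}
 \text{sign $+$} & \rows{3}{5}{2}{3}{6} & \rows{3}{5}{2}{5}{6}
                 & \rows{1}{3}{2}{1}{6} & \rows{3}{5}{0}{5}{4}\\ \hline
 \text{flip at}  & W_{12} & E_{01} & W_{12} & E_{01}\\ \hline
 \text{sign $-$} & \rows{3}{3}{2}{3}{6} & \rows{3}{5}{0}{5}{6}
                 & \rows{1}{5}{2}{3}{6} & \rows{3}{5}{2}{5}{4}
\end{array}
$$
The ninth, with middle rows $3,5$ and $2,4,6$, is a hive. So $V_{(2,2,2)}$
occurs once in $V_{(2,1,0)}\otimes V_{(2,1,0)}$.

\section{The lattice path interpretation: tail swapping}\label{sec:paths}

The proof is complete, and this section only explains where it comes from.
For each $j$, read
$$ \alpha_{j-1,j}-j\ \geq\ \dots\ \geq\ \alpha_{1j}-j\ \geq\ \alpha_{0j}-j $$
as the successive positions of a lattice path, whose jumps are the $a_{ij}$
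of section \ref{sec:signed}. The inequalities $E_{ij}$ say that neighboring
paths do not meet, and the flip at a violated $E_{ij}$ swaps the tails of two
paths that do. In the mirror we see a second system of paths, governed by the
$W_{ij}$. It is made of the same jumps, grouped by $i$ instead of by $j$.

Because the two systems share their jumps, a swap in one scrambles the other.
But every ray points upward. If we inspect both systems together from the
bottom, the damage is confined to rows that we have not yet reached, except
at the pivot. The highest-floor rule takes care of that one label.

\subsection{Flips vs.\ Bender-Knuth moves.}
One can instead make the first system nonintersecting before looking at the
second. This produces semistandard tableaux, or Gelfand-Tsetlin patterns,
after which a tail swap in the second system would undo the work. That is why
the second phase in \cite{vL} uses Bender-Knuth moves. The proofs in
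\cite{BZ,Stem} start at this second phase.

To get from Weyl's formula to theorem \ref{thm:main} by way of \cite{Stem},
one twists by the determinant to reduce to partitions, introduces tableaux,
constructs the Bender-Knuth involutions to see that the tableau generating
function is symmetric, builds from them a second involution to cancel the bad
tableaux, identifies the generating function with the character, and
translates the good tableaux into hives. Of these steps, only the
cancellation and a linear change of coordinates have counterparts here. (The
longer route also yields the tableau formula for characters, and a rule for
skew shapes, which theorem \ref{thm:main} does not require.)

\subsection{The octahedron rule in \cite{KTW}.}
The proof in \cite{KTW} applies the rule $e\mapsto\max(a+c,b+d)-e$ throughout
a tetrahedron, where ours applies $e\mapsto a+c-e-1$ along one ray of a
triangle. In return for the extra work, their proof is free of signs and
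supplies an associativity bijection, which ours does not.

\end{document}
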